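\documentclass[a4paper,reqno,12pt]{amsproc}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\A{\mathcal{A}}
\def\Hs{\mathcal{H}}
\def\Res{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Inverse Toeplitz eigenvalue problem]{A constructive solution of the inverse eigenvalue problem for real symmetric Toeplitz matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landau proved by a degree argument that any $n$ real numbers are the eigenvalues of a real symmetric Toeplitz matrix. We show that his regular solutions are the critical points of an explicit function of the eigenvalues of all leading submatrices, and we express the Jacobian of the spectral mapping in the same terms. Together with an inequality for Wronskians, this gives an iteration which converges to a solution for every simple spectrum and from every admissible starting point. The method also solves the problem for definite Toeplitz pencils. As an application, we prove that Toeplitz matrices with nonincreasing symbols are determined, within this class, by their eigenvalues.
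\end{abstract}

\maketitle

\section{Introduction}

Let $t_0,\ldots,t_{n-1}$, $n\geq2$, be real numbers and let $T=(t_{|i-j|})_{i,j=1}^n$ be the corresponding symmetric Toeplitz matrix. Its eigenvalues define the \textit{spectral mapping}
$$
\Lambda(t_0,\ldots,t_{n-1})=(\lambda_1,\ldots,\lambda_n),\qquad \lambda_1\geq\ldots\geq\lambda_n .
$$
The inverse eigenvalue problem is to find $T$ from $\lambda$. For positive $\lambda_j$ it asks for a stationary sequence whose principal components have prescribed variances.

After partial results of P.~Delsarte and Y.~Genin \cite{DG} and S.~Friedland \cite{Fr}, H.~J.~Landau \cite{La} proved that $\Lambda$ is onto. His proof computes a topological degree and is not constructive. In practice one uses Newton-type methods \cite{FNO}, \cite{Lau}, \cite{Tr97}, whose convergence theory is local, or isospectral flows, whose global convergence is supported by experiment; see the survey \cite{CG}. General procedures, such as quantifier elimination or exhaustive search, apply in principle. To our knowledge, however, it has remained open to give a constructive proof of Landau's theorem, that is, an explicit process which provably converges to a solution for all simple spectra. The degree argument also leaves open whether the solution is unique in a natural class. We solve the first problem, and we solve the second for monotone symbols.

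Our formula for the Jacobian is modelled on one in the proof of Ullemar's formula by O.~Kuznetsova and V.~Tkachev \cite{KT}. They evaluate a Toeplitz-type determinant, intractable in terms of coefficients, by testing it at the roots of an associated polynomial. The Jacobian then splits into a triangular factor and a resultant, and the resultant describes the boundary of the relevant class. We obtain a similar splitting for $\Lambda$, taking as unknowns the characteristic roots of all leading submatrices at once.

It costs nothing to treat pencils. We fix a positive definite real symmetric Toeplitz matrix $G$ and understand by the spectrum of $T$ that of $G^{-1}T$. The classical case is $G=I$. For a symmetric Toeplitz matrix $A$, the leading $k\times k$ \textit{section} $A_k$ commutes with the matrix $E_k$ which reverses the order of coordinates. Let $D_k^\pm(A)$ be the determinants of $A_k$ on the spaces of \textit{even} and \textit{odd} vectors, $E_kv=\pm v$. An empty determinant equals $1$. The polynomials
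\begin{equation}\label{defP}
P_k^\pm(z)=D_k^\pm(zG-T)/D_k^\pm(G)
\end{equation}
are monic, of degrees $\lceil k/2\rceil$ and $\lfloor k/2\rfloor$, and have real roots. Put $P_k=P_k^+P_k^-$. Following Landau, we call $T$ \textit{regular} if, for every $k\leq n$, the roots $x_{k,1}>\ldots>x_{k,k}$ of $P_k$ are simple and
\begin{equation}\label{split}
P_k^+(z)=\prod_{j\ \mathrm{odd}}(z-x_{k,j}),\qquad
P_k^-(z)=\prod_{j\ \mathrm{even}}(z-x_{k,j}).
\end{equation}

By a \textit{pattern} we mean a strict Gelfand--Tsetlin array $x=(x_{k,j})_{1\leq j\leq k\leq n}$:
\begin{equation}\label{GT}
x_{k+1,j}>x_{k,j}>x_{k+1,j+1}.
\end{equation}
For $\lambda_1>\ldots>\lambda_n$, the patterns whose $n$th row is $\lambda$ form an open convex polytope $\Pi(\lambda)$. Any pattern defines polynomials $P_k^\pm$ by (\ref{split}). It also defines a symmetric Toeplitz matrix $T[x]$ by the triangular linear system
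\begin{equation}\label{trace}
\tr(E_kG_k^{-1}T_k)=\sigma_k,\qquad \sigma_k=\sum_{j=1}^k(-1)^{j-1}x_{k,j},\qquad 1\leq k\leq n .
\end{equation}
The coefficient of $t_{k-1}$ in the $k$th equation is $2(G_k^{-1})_{11}$ for $k\geq2$, so the determinant $c_G$ of the system is positive. For $G=I$ we have $c_G=2^{n-1}$ and
$$
t_0=\sigma_1,\qquad t_k=\tfrac12(\sigma_{k+1}-\sigma_{k-1}),\qquad \sigma_0=0 .
$$
Finally, put
$$
p_k=\frac{D_{k+1}^+(G)D_{k-1}^-(G)}{2\det G_k},\qquad
q_k=\frac{D_{k+1}^-(G)D_{k-1}^+(G)}{2\det G_k}.
$$
These numbers are positive, and equal $1/2$ when $G=I$. With $\ell(u)=u\log|u|-u$ we define the \textit{action}
\begin{equation}\label{action}
\A(x)=\sum_{k=1}^{n-1}\Bigl(\sigma_k\log\frac{p_k}{q_k}
+\sum_{j=1}^k\sum_{i=1}^{k+1}(-1)^{i+j}\,\ell(x_{k,j}-x_{k+1,i})\Bigr).
\end{equation}

\begin{theorem}[Variational Principle]\label{th:var}
Let $\lambda_1>\ldots>\lambda_n$. Then $x\mapsto T[x]$ is a bijection between the critical points of $\A$ on $\Pi(\lambda)$ and the regular matrices with spectrum $\lambda$. The $k$th row of a critical point $x$ is the spectrum of the $k$th section of $T[x]$.
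\end{theorem}

\begin{theorem}[Roots Formula]\label{th:jac}
Let $T$ be regular with pattern $x$, and let $\Hs$ be the Hessian of $\A|_{\Pi(\lambda)}$ at $x$. Then
\begin{equation}\label{jac}
|\det d\Lambda(T)|=c_G\,|\det\Hs|\,\prod_{k=1}^{n-1}\frac{|\Res(P_k,P_{k+1})|}{\Delta_k\Delta_{k+1}},
\end{equation}
where $\Res$ is the resultant and $\Delta_k=\prod_{i<j}(x_{k,i}-x_{k,j})$.
\end{theorem}

The action can be maximized explicitly in each row. By a \textit{sweep} we mean the following operation on a pattern: for $k=1,\ldots,n-1$ in turn, replace the $k$th row by the decreasingly ordered roots of
\begin{equation}\label{sweep}
p_kP_{k+1}^+P_{k-1}^-+q_kP_{k+1}^-P_{k-1}^+ ,
\end{equation}
where the polynomials are formed from the current rows by (\ref{split}). Our main result is the following.

\begin{theorem}[Global Convergence]\label{th:conv}
Let $\lambda_1>\ldots>\lambda_n$ and let $x^0\in\Pi(\lambda)$ be arbitrary. Then successive sweeps give a sequence $x^\nu\in\Pi(\lambda)$, and the matrices $T[x^\nu]$ converge to a regular matrix with spectrum $\lambda$. For almost every $\lambda$ the convergence is geometric, whatever $x^0$ is.
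\end{theorem}

One may start, for instance, with the pattern in which each row consists of the midpoints of the next one. The proof does not use Landau's theorem, which is the case $G=I$ of the next statement.

\begin{corollary}
For every positive definite real symmetric Toeplitz matrix $G$ and all real $\lambda_1,\ldots,\lambda_n$ there is a real symmetric Toeplitz matrix $T$ such that
$$\det(zG-T)=\det G\cdot\prod_j(z-\lambda_j).$$
\end{corollary}

\begin{proof}
Approximate $\lambda$ by simple spectra and apply Theorem~\ref{th:conv}. The solutions stay bounded, because $\|G^{-1/2}TG^{-1/2}\|=\max|\lambda_j|$. Hence a subsequence converges.
\end{proof}

The action also gives a global injectivity theorem. For a real function $f\in L^1(0,\pi)$, let $T_n(f)$ be the matrix with the entries $t_k=\frac1\pi\int_0^\pi f(\theta)\cos k\theta\,d\theta$. W.~Trench \cite{Tr93} showed that the even and odd eigenvalues interlace when the symbol $f$ is monotone.

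\begin{theorem}\label{th:mono}
Let $G=I$, and let $f,g\in L^1(0,\pi)$ be nonincreasing and not almost everywhere constant. If $T_n(f)$ and $T_n(g)$ have the same eigenvalues, then $T_n(f)=T_n(g)$. Moreover, the pattern of $T_n(f)$ is the unique maximum point of $\A$ on $\Pi(\lambda)$, and $\det d\Lambda(T_n(f))\ne0$.
\end{theorem}

We do not prove that $\Lambda$ is injective on the class of all regular matrices. Nor do we obtain a bound, polynomial in $n$, for the number of sweeps.

\section{Preliminary results}

The determinant identity in the first lemma is classical (cf.\ \cite{DG}). We need it together with its converse.

\begin{lemma}\label{l:id}
The polynomials (\ref{defP}) satisfy
\begin{equation}\label{id}
P_k=p_kP_{k+1}^+P_{k-1}^-+q_kP_{k+1}^-P_{k-1}^+,\qquad 1\leq k\leq n-1,
\end{equation}
and $p_k+q_k=1$. Conversely, let real monic polynomials $P_k^\pm$, $0\leq k\leq n$, of degrees $\lceil k/2\rceil$ and $\lfloor k/2\rfloor$ satisfy (\ref{id}), and let $P_k^+$, $P_k^-$ be coprime for each $k$. Then they arise from exactly one real symmetric Toeplitz matrix.
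\end{lemma}

\begin{proof}
Let $A$ be symmetric Toeplitz with $A_{k+1}$ invertible, and put $e^\pm=(e_1\pm e_{k+1})/\sqrt2$. The even (odd) vectors orthogonal to $e^+$ ($e^-$) are the even (odd) vectors of the central block, and this block equals $A_{k-1}$. By Cramer's rule,
\begin{equation}\label{cramer}
\langle A_{k+1}^{-1}e^\pm,e^\pm\rangle=\frac{D_{k-1}^\pm(A)}{D_{k+1}^\pm(A)},\qquad
\langle A_{k+1}^{-1}e_1,e_1\rangle=\frac{\det A_k}{\det A_{k+1}} .
\end{equation}
The last quantity is the mean of the first two. Hence
$$
2\det A_k=D_{k+1}^+(A)D_{k-1}^-(A)+D_{k+1}^-(A)D_{k-1}^+(A).
$$
Taking $A=G$ and $A=zG-T$ gives the first assertion.

For the converse, $P_1^+$ determines $t_0$. Suppose that $t_0,\ldots,t_{k-1}$ reproduce the given polynomials up to the index $k$. Let $\delta^\pm$ be the differences between the given $P_{k+1}^\pm$ and those produced by some choice of $t_k$. Then $\deg\delta^\pm\leq\deg P_{k-1}^\pm$ and
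$$
p_k\delta^+P_{k-1}^-+q_k\delta^-P_{k-1}^+=0 .
$$
By coprimality $\delta^+=cP_{k-1}^+$ for a constant $c$, and $\delta^-=0$ if $c=0$. In the even block of $T_{k+1}$ the number $t_k$ occurs only in the entry $\langle T_{k+1}e^+,e^+\rangle=t_0+t_k$. Hence $c$ is a nonconstant affine function of $t_k$, and exactly one choice gives $c=0$.
\end{proof}

\begin{lemma}\label{l:strict}
Suppose that an array satisfies the nonstrict form of (\ref{GT}), that each of its rows has distinct entries, and that (\ref{id}) holds. Then the array is a pattern.
\end{lemma}

\begin{proof}
Let $a$ be a common root of $P_k$ and $P_{k+1}$. Exactly one of $P_{k+1}^\pm$ vanishes at $a$, so (\ref{id}) gives $P_{k-1}(a)=0$. Repeating this step we reach $P_0(a)=0$, whereas $P_0=1$.
\end{proof}

In particular, by Cauchy's interlacing theorem the roots of a regular matrix form a pattern.

For any pattern we put
$$
R_k=\frac{P_k^+}{P_k^-},\qquad W_k=(P_k^+)'P_k^--P_k^+(P_k^-)',\qquad w_k=\inf_{z\in\mathbb R}W_k(z).
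$$
Thus $R_k'=W_k/(P_k^-)^2$, $R_0=1$ and $w_1=1$.

\begin{lemma}\label{l:W}
Let $k\geq1$. Then $W_k(a)=|P_k'(a)|$ at every root $a$ of $P_k^+$, and
\begin{equation}\label{Wmin}
w_k\geq\frac1k\,\min\{W_k(a):\ P_k^+(a)=0\}>0 .
\end{equation}
\end{lemma}

\begin{proof}
At $a=x_{k,j}$ with $j$ odd we have $W_k(a)=P_k'(a)>0$. Differentiating the partial fraction expansion of $P_k^-/P_k^+$ gives $W_k=\sum_aW_k(a)\,l_a^2$, where $l_a$ are the Lagrange basis polynomials for the roots of $P_k^+$. Since $\sum_al_a=1$, we have $\sum_al_a^2\geq1/k$ on the real line.
\end{proof}

\section{The action and the Jacobian}

We now test (\ref{id}) at the roots of $P_k$. The resulting equations turn out to form a gradient system. In this respect $\A$ resembles the Yang--Yang function of the Bethe ansatz \cite{YY}.

\begin{lemma}\label{l:row}
Fix all rows of a pattern except the $k$th, $1\leq k\leq n-1$. Among the admissible $k$th rows, $\A$ has exactly one critical point. It is a maximum, and it consists of the roots of (\ref{sweep}). Moreover, $\A$ is a sum of functions of the separate entries of this row, and
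\begin{equation}\label{second}
\frac{\partial^2\A}{\partial x_{k,j}^2}\leq-\frac{w_{k+1}}{(\lambda_1-\lambda_n)^{k+1}} .
\end{equation}
\end{lemma}

\begin{proof}
No term of (\ref{action}) couples two entries of one row. The entry $z=x_{k,j}$ ranges independently over the nonempty interval
$$
I_j=(x_{k+1,j+1},x_{k+1,j})\cap(x_{k-1,j},x_{k-1,j-1}),
$$
where $x_{k-1,0}=+\infty$ and $x_{k-1,k}=-\infty$. Since $\ell'(u)=\log|u|$,
\begin{equation}\label{grad}
\frac{\partial\A}{\partial x_{k,j}}=(-1)^{j-1}\log\left|\frac{p_kR_{k+1}(z)}{q_kR_{k-1}(z)}\right| .
\end{equation}
On $I_j$ the signs of $R_{k+1}$ and $R_{k-1}$ are $(-1)^j$ and $(-1)^{j-1}$. Hence
$$
\frac{\partial^2\A}{\partial x_{k,j}^2}=-\frac{W_{k+1}(z)}{|P_{k+1}(z)|}-\frac{W_{k-1}(z)}{|P_{k-1}(z)|},
$$
and (\ref{second}) follows from Lemma~\ref{l:W}.

In (\ref{grad}) the logarithms of the distances from $z$ to $x_{k+1,j}$ and $x_{k-1,j-1}$ have the coefficient $+1$. Those of the distances to $x_{k+1,j+1}$ and $x_{k-1,j}$ have the coefficient $-1$. Therefore (\ref{grad}) decreases on $I_j$ from $+\infty$ to $-\infty$. At its unique zero we have $p_kR_{k+1}+q_kR_{k-1}=0$, since the two terms have opposite signs. The intervals $I_j$ are disjoint, so we have found all $k$ roots of the monic polynomial (\ref{sweep}).
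\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:var}]
By Lemma~\ref{l:row}, a pattern is critical if and only if it satisfies (\ref{id}). By Lemmas~\ref{l:id} and~\ref{l:strict}, such patterns correspond bijectively to regular matrices. The trace of $E_kG_k^{-1}T_k$ is the sum of the roots of $P_k^+$ minus the sum of the roots of $P_k^-$. Thus the matrix corresponding to $x$ satisfies (\ref{trace}) and equals $T[x]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:jac}]
Let the $n$th row vary as well, and denote by $F_k$ the gradient of $\A$ with respect to the $k$th row. It depends only on the rows up to the $(k+1)$st. Hence the mapping
$$
\Xi:\ x\longmapsto(\sigma_1;\ F_1,\sigma_2;\ \ldots;\ F_{n-1},\sigma_n)
$$
has a block triangular differential. The derivative of $(F_k,\sigma_{k+1})$ with respect to the $(k+1)$st row consists of the entries
\begin{equation}\label{cauchy}
\frac{(-1)^{i+j+1}}{x_{k,j}-x_{k+1,i}},\qquad 1\leq j\leq k,\quad 1\leq i\leq k+1,
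\end{equation}
bordered by the row $((-1)^{i-1})_i$. By Cauchy's determinant formula, with one node sent to infinity, the determinant of this block is $\pm\Delta_k\Delta_{k+1}/\Res(P_k,P_{k+1})$. In particular, $\Xi$ is a local diffeomorphism.

By Theorem~\ref{th:var}, $\Lambda$ is locally the composition of $t\mapsto\sigma$ with the $n$th row of $\Xi^{-1}$ at $F=0$. The first mapping has the determinant $c_G$. Jacobi's identity for complementary minors shows that the second has the determinant $\pm\det\Hs/\det d\Xi$. This proves (\ref{jac}).
\end{proof}

\section{Estimates via the Wronskians}

By Lemma~\ref{l:row}, a sweep maps $\Pi(\lambda)$ into itself and does not decrease $\A$. But $\A$ is bounded, so this alone does not keep the iterates away from the boundary. The next lemma prevents $P_k^+$ and $P_k^-$ from acquiring a common root in the limit. Put $\kappa=\frac2n\min_k\sqrt{p_kq_k}$, so that $0<\kappa<1$.

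\begin{lemma}\label{l:concave}
If a pattern satisfies (\ref{id}) for some $k$, $2\leq k\leq n-1$, then
\begin{equation}\label{logconc}
w_k\geq\kappa\sqrt{w_{k-1}w_{k+1}} .
\end{equation}
\end{lemma}

\begin{proof}
Write $P_k=P_{k+1}^-P_{k-1}^-\,(p_kR_{k+1}+q_kR_{k-1})$ and differentiate at a root $a$ of $P_k^+$. The last factor vanishes there, so
\begin{equation}\label{Wrec}
W_k(a)=\frac{p_k}{\gamma}\,W_{k+1}(a)+q_k\gamma\,W_{k-1}(a),\qquad
\gamma=\left|\frac{P_{k+1}^-(a)}{P_{k-1}^-(a)}\right| .
\end{equation}
The right-hand side is at least $2\sqrt{p_kq_kw_{k-1}w_{k+1}}$. It remains to use (\ref{Wmin}).
\end{proof}

Put $u_k=(k-1)(n-k)$. Then $u_1=u_n=0$ and $u_k=1+\frac12(u_{k-1}+u_{k+1})$. The following consequence is, for $G=I$, essentially the boundary lemma of \cite{La}.

\begin{corollary}\label{c:closed}
A limit of regular matrices is regular, provided that its spectrum is simple.
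\end{corollary}

\begin{proof}
For a regular matrix the sequence $\log w_k-u_k\log\kappa$ is concave by (\ref{logconc}). Hence $w_k\geq\kappa^{u_k}\min(1,w_n)$. Along the given sequence of matrices, $w_n$ is bounded away from zero by (\ref{Wmin}). So in the limit every $W_k$ is positive, and $P_k^+$, $P_k^-$ have no common root. The formulae (\ref{split}) persist in the limit, so adjacent entries of each row remain distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conv}]
Let $b=\min_{1\leq k\leq n}w_k(x^0)$. The inequalities
\begin{equation}\label{barrier}
w_k\geq b\,\kappa^{u_k},\qquad 1\leq k\leq n,
\end{equation}
hold for $x^0$. They are preserved by each replacement of a row. Indeed, $w_1$ and $w_n$ never change, and after replacing the $k$th row, $2\leq k\leq n-1$, Lemma~\ref{l:concave} gives
$$w_k\geq b\,\kappa^{1+(u_{k-1}+u_{k+1})/2}=b\,\kappa^{u_k}.$$

Put $d_\nu=|x^{\nu+1}-x^\nu|$. In a sweep each entry moves once, to the maximum point of a function satisfying (\ref{second}). Thus (\ref{barrier}) gives $c>0$ such that
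\begin{equation}\label{gain}
\A(x^{\nu+1})-\A(x^\nu)\geq c\,d_\nu^2 .
\end{equation}
Since $\A$ is bounded, $d_\nu\to0$.

Let $x^*$ be a limit point of $(x^\nu)$ in the closure of $\Pi(\lambda)$. The $k$th identity (\ref{id}) holds just after the $k$th step of each sweep, at a point within $d_\nu$ of $x^\nu$. Therefore $x^*$ satisfies all these identities. By (\ref{barrier}) its rows have distinct entries. Lemma~\ref{l:strict} shows that $x^*\in\Pi(\lambda)$, and so $x^*$ is a critical point.

Convergence of the whole sequence now follows by a standard argument (cf.\ \cite{AMA}). Since $\A$ is real analytic near $x^*$, the \L{}ojasiewicz inequality \cite{Lo} gives $\alpha\in[\frac12,1)$ and $C$ such that
$$
|\A(x^*)-\A(x)|^\alpha\leq C\,|\nabla\A(x)|
$$
in a closed ball $B\subset\Pi(\lambda)$ centred at $x^*$. Each component of $\nabla\A$ vanishes at a point within $d_\nu$ of $x^\nu$. Hence $|\nabla\A(x^\nu)|\leq C_1d_\nu$ whenever $x^\nu\in B$ and $\nu$ is large.

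The numbers $\eta_\nu=\A(x^*)-\A(x^\nu)$ decrease to zero. If one of them vanishes, the sequence is eventually constant by (\ref{gain}). Otherwise, for large $\nu$ with $x^\nu\in B$,
$$
\eta_\nu^{1-\alpha}-\eta_{\nu+1}^{1-\alpha}\geq(1-\alpha)\,\eta_\nu^{-\alpha}\,c\,d_\nu^2\geq c_1d_\nu .
$$
So the distance travelled after the time $\nu$, up to and including a first exit from $B$, is at most $\eta_\nu^{1-\alpha}/c_1$. Choosing $\nu$ large with $x^\nu$ close to $x^*$, we see that there is no exit. Thus $\sum d_\nu<\infty$, the sequence converges to $x^*$, and $|x^\nu-x^*|\leq\eta_\nu^{1-\alpha}/c_1$ for large $\nu$. Since $T[x]$ is linear in $x$, we obtain $T[x^\nu]\to T[x^*]$. This matrix is regular with spectrum $\lambda$ by Theorem~\ref{th:var}.

Finally, by Sard's theorem and (\ref{jac}), for almost every $\lambda$ all critical points of $\A$ on $\Pi(\lambda)$ are nondegenerate. Then one can take $\alpha=\frac12$, so that $\eta_\nu\leq C_2(\eta_\nu-\eta_{\nu+1})$. Hence $\eta_\nu$ and $|x^\nu-x^*|$ decay geometrically.
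\end{proof}

\section{Proof of Theorem~\ref{th:mono}}

In this section $G=I$ and the order of the matrices varies. We call a regular matrix \textit{extremal} if its pattern maximizes $\A$ on $\Pi(\lambda)$. We shall identify the extremal matrices for certain special spectra and then pass to their sections.

\begin{lemma}\label{l:ext}
{\rm(i)} Every simple spectrum belongs to an extremal matrix.

{\rm(ii)} Sections of extremal matrices are extremal. A limit of extremal matrices is extremal, provided that its spectrum is simple.

{\rm(iii)} Let $T$ be the $n$th section of an extremal matrix of order $n+1$. Then no other extremal matrix has the spectrum of $T$, and $\det d\Lambda(T)\neq0$.
\end{lemma}

\begin{proof}
(i) The regular matrices with spectrum $\lambda$ form a compact set by Corollary~\ref{c:closed}. The action of any pattern is at most that of the limit of its sweeps, which is the pattern of a regular matrix. So the supremum of $\A$ is attained on this compact set.

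(ii) For $m<n$ the action is the sum of the action of the first $m$ rows and of terms which involve only the rows from the $m$th on. This proves the first claim. A limit with simple spectrum is regular by Corollary~\ref{c:closed}. A competing pattern remains a pattern when its last row is slightly changed, so maximality passes to the limit.

(iii) Let $x$ be the pattern of the matrix of order $n+1$, and let $T'$ be extremal with the spectrum of $T$. Replace the first $n-1$ rows of $x$ by those of $T'$. The action does not change. So the new pattern is also a maximum point, and it satisfies (\ref{id}). The differences $\delta^\pm$ between the two versions of $P_{n-1}^\pm$ therefore satisfy
$$P_{n+1}^+\delta^-+P_{n+1}^-\delta^+=0,\qquad \deg\delta^\pm<\deg P_{n+1}^\pm.$$
By coprimality $\delta^\pm=0$. The same step applies to each lower row in turn, and $T'=T$.

The Hessian at $x$ is negative semidefinite, and the Hessian $\Hs$ of $T$ is its principal submatrix. Hence a vector $\xi\in\ker\Hs$, extended by zero to the $n$th row, lies in the kernel of the larger Hessian. The block coupling the rows $k$ and $k+1$ is (\ref{cauchy}), which has rank $k$. So the equations of the $n$th row force the $(n-1)$st row of $\xi$ to vanish, and successively all the lower rows vanish. Now apply (\ref{jac}).
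\end{proof}

Let $N=2r\geq4$ and $\theta_i=(2i-1)\pi/N$, $1\leq i\leq r$. For $y\in\mathbb R^r$ denote by $C(y)$ the Toeplitz matrix of order $N$ with the entries
$$
t_k=\frac1r\sum_{i=1}^ry_i\cos k\theta_i .
$$
These are exactly the symmetric skew-circulant matrices, that is, those with $t_{N-k}=-t_k$ for $0<k<N$. The vectors $(e^{\pm\sqrt{-1}\,k\theta_i})_k$ belong to the eigenvalue $y_i$, and their span has a basis of one even and one odd vector. Thus $P_N^\pm=F$, where $F(z)=\prod_i(z-y_i)$. From (\ref{cramer}) and (\ref{id}) we obtain
\begin{equation}\label{skew}
P_{N-2}^\pm(z)=\frac{F(z)}r\sum_{i=1}^r\frac{1\mp\cos\theta_i}{z-y_i},\qquad
P_{N-1}=\frac1r\,FF' .
\end{equation}

\begin{lemma}\label{l:order}
If the $y_i$ are distinct and the section $C(y)_{N-1}$ is regular, then $y_1>\ldots>y_r$.
\end{lemma}

\begin{proof}
Consider the open convex cone of vectors whose entries are ordered in the same way as those of $y$. By (\ref{skew}), the $(N-1)$st section has simple spectrum throughout this cone. Its regularity is an open condition, and a closed one by Corollary~\ref{c:closed}. So it is regular throughout the cone, and there
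$$
0<R_{N-2}'(y_i)=\frac{2}{(1+\cos\theta_i)^2}\sum_{j\neq i}\frac{\cos\theta_i-\cos\theta_j}{y_i-y_j}
$$
by Lemma~\ref{l:W} and (\ref{skew}). Let $y_i>y_j$ be neighbouring values, and let them approach each other inside the cone. The $j$th term dominates, whence $\cos\theta_i>\cos\theta_j$, that is, $i<j$.
\end{proof}

\begin{lemma}\label{l:skew}
If $y_1>\ldots>y_r$, then $C(y)_{N-1}$ is extremal.
\end{lemma}

\begin{proof}
For small $\varepsilon>0$ let $T^\varepsilon$ be an extremal matrix of order $N$ with the eigenvalues $y_i\pm\varepsilon$. Then $P_N^\pm(z)=F(z\mp\varepsilon)$. We first show that the lower rows do not degenerate as $\varepsilon\to0$. All constants below are positive and independent of $\varepsilon$.

A root $a$ of $P_{N-1}^+$ lies in some interval $(y_i-\varepsilon,y_i+\varepsilon)$. Hence
$$
W_N(a)=2\varepsilon F'(y_i)^2+O(\varepsilon^2),\qquad |P_N^+(a)|+|P_N^-(a)|=O(\varepsilon).
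$$
By (\ref{id}), the number $\gamma$ in (\ref{Wrec}), with $k=N-1$, is also equal to $|P_N^+(a)/P_{N-2}^+(a)|$. Therefore
$$
W_{N-1}(a)\geq\frac{W_N(a)}2\cdot\frac{|P_{N-2}^+(a)|+|P_{N-2}^-(a)|}{|P_N^+(a)|+|P_N^-(a)|}\geq c\,W_{N-2}(a),
$$
where the last step uses that the derivatives of $P_{N-2}^\pm$ at $a$ are bounded. By (\ref{Wmin}), the ratio $w_{N-1}/w_{N-2}$ is bounded away from zero. Inequality (\ref{logconc}) reads $w_k/w_{k-1}\geq\kappa^2w_{k+1}/w_k$, so the same is true of all the preceding ratios. Since $w_1=1$, we conclude that $w_{N-1}\geq c'$.

Let $T$ be a limit point of $T^\varepsilon$. Then $T_{N-1}$ has simple spectrum, and it is extremal by Lemma~\ref{l:ext}(ii). Also $P_N^\pm=P_{N-1}^+=F$. Each $y_i$ is a double eigenvalue of $T$, so it has an eigenvector of the form $(v_i,0)$. This means that $T_{N-1}v_i=y_iv_i$ and that $v_i$ is orthogonal to $(t_{N-1},\ldots,t_1)$. The $y_i$ are simple eigenvalues of $T_{N-1}$ and are all the roots of $P_{N-1}^+$. So the $v_i$ span the even vectors, and $(t_{N-1},\ldots,t_1)$ is odd.

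Thus $T$ is skew-circulant, and $T=C(y')$ for a permutation $y'$ of $y$. Lemma~\ref{l:order} gives $y'=y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mono}]
We recall why every $T_m(f)$ has simple spectrum (cf.\ \cite{Tr93}). Extend $f$ evenly to $(-\pi,\pi)$. A multiple eigenvalue $\mu$ would have an eigenvector with last coordinate zero. The corresponding polynomial $v$ has degree at most $m-2$, and $(f-\mu)v$ is orthogonal on the unit circle to both $v$ and $zv$. Hence
$$
\int_{-\pi}^{\pi}(f(\theta)-\mu)(\cos\theta-\cos\theta_0)\,|v|^2\,d\theta=0
$$
for every $\theta_0$. By monotonicity we can choose $\theta_0\in[0,\pi]$ so that the integrand is nonnegative. Then $f=\mu$ almost everywhere, contrary to the assumption.

Now let $y_i$ be the mean of $f$ over $((i-1)\pi/r,\,i\pi/r)$ plus $r^{-1}\cos\theta_i$. Then $y_1>\ldots>y_r$, and $C(y)_{n+1}\to T_{n+1}(f)$ as $r\to\infty$. By Lemma~\ref{l:skew} and Lemma~\ref{l:ext}(ii), the matrix $T_{n+1}(f)$ is extremal.

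By Lemma~\ref{l:ext}(iii), $T_n(f)$ is the only extremal matrix with its spectrum, and $\det d\Lambda(T_n(f))\neq0$. Every maximum point of $\A$ on $\Pi(\lambda)$ comes from an extremal matrix by Theorem~\ref{th:var}, so this point is unique. Since $T_n(g)$ is extremal for the same reason as $T_n(f)$, the two matrices coincide.
\end{proof}

\end{document}
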